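\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}

\newcommand{\F}{\mathbb F_2}
\newcommand{\E}{\mathop{\mathbf E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\QII}{\mathcal Q^{\parallel}}
\newcommand{\QIIp}{\mathcal Q^{\parallel,pub}}
\newcommand{\RIIp}{\mathcal R^{\parallel,pub}}
\newcommand{\RI}{\mathcal R^{1}}
\newcommand{\R}{\mathcal R}
\newcommand{\Shape}{\mathit{Shape}}
\newcommand{\cEq}{\widetilde{\mathit{cEq}}_T}

\title{Quantum simultaneity versus one classical message:\\ the limits of covariant fingerprints}
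\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Can quantum simultaneous message passing (SMP) without entanglement be super-polynomially stronger than classical one-way communication on a Boolean function? We give a negative answer for translation-invariant functions, partial or total, whenever one player encodes the input in a way that respects translations. The other player's message and the referee's measurement are unrestricted. Every such protocol with messages of $q_A$ and $q_B$ qubits can be replaced by a classical linear sketch of $\tilde O(q_A^3q_B^3)$ bits. For XOR functions the simulation is itself a classical SMP protocol. The proof rests on a statement about quantum states: without a reference frame, the joint state of several covariant messages can be rebuilt from short linear sketches of the inputs.

We also prove two lower bounds for unrestricted messages. One of them confirms Gavinsky's conjecture that $\Shape$ is hard for quantum SMP with shared randomness; its complexity is $\tilde\Theta(\sqrt n)$. The opening question remains open for general protocols.
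\end{abstract}

\section{Introduction}

A quantum advantage in communication is most striking when a weak quantum model beats a strong classical one. The weakest standard quantum model is \emph{simultaneous message passing (SMP)} without entanglement. Alice and Bob each send one quantum message to a referee, who has no input and must announce the answer. We write $\QII$ for this model and $\QIIp$ for its version with shared randomness. Its classical rivals, from weakest to strongest, are SMP with shared randomness ($\RIIp$), one-way communication ($\RI$) and two-way communication ($\R$).

\paragraph{How far does quantum simultaneity reach?}
Gavinsky~\cite{G17} gave a partial Boolean function, $\cEq$, that is exponentially easier for $\QII$ than for $\RIIp$. He asked whether some function separates $\QII$ or $\QIIp$ from $\RI$, or even from $\R$.

Several neighbouring questions have been answered. A function separates $\R$ from quantum one-way communication~\cite{KR11} and from quantum SMP with shared entanglement~\cite{G16}. A relation separates $\R$ from $\QII$~\cite{G19}. A total function separates $\R$ from two-message quantum communication~\cite{G26a}. For the question itself, the largest gap that we know of is quadratic and is against $\RI$~\cite{G26b}.

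The known efficient classical simulations of quantum SMP restrict how quantum the protocol may be. They apply when one message is classical~\cite{GRW08}, when the referee measures by one-way or certain restricted two-way local operations and classical communication~\cite{HKLNW25}, or when he only estimates an inner product of fingerprints (see~\cite{GKW06}).

\paragraph{Covariant fingerprints.}
We give a simulation for two quantum messages and an arbitrary referee, under an assumption of symmetry. Let Alice's input be $x\in\F^n$. A partial function $f(x,y)$ is \emph{invariant} if every translation of Alice's input can be compensated by a change of Bob's input. Every XOR function $g(x\oplus y)$ is invariant. An encoding $x\mapsto\rho_x$ is \emph{covariant} if every translation of $x$ is realised by a unitary acting on $\rho_x$. Examples are the fingerprints of linear codes~\cite{BCWW01}, the states used in~\cite{G17} and the quadratic phase states of~\cite{G26b}, as well as their tensor products.

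\begin{theorem}\label{t:main}
Fix a covariant encoding of $\F^n$ into $q_A\ge1$ qubits, possibly depending on shared randomness, and fix $q_B\ge1$. There is a random linear map $L:\F^n\to\F^k$, with
\[
k\in O\bigl(q_A^3\,q_B^3\,\log(2q_Aq_B)\bigr),
\]
that has the following property. Let $f$ be any invariant partial Boolean function with a $\QIIp$-protocol in which Alice uses this encoding and Bob sends at most $q_B$ qubits. Then Bob can compute $f(x,y)$ from $y$, $Lx$ and shared randomness, with error at most $1/3$ on every valid input. In particular, $\RI(f)\le k$.
\end{theorem}

The bound does not depend on $n$. The sketch does not depend on $f$, on Bob's encoding or on the referee. Some polynomial loss is necessary: the quadratic separation of~\cite{G26b} has a covariant protocol, and its function becomes invariant when Bob's input is extended by one bit, the required value of the quadratic form.

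For XOR functions the conclusion strengthens to $\RIIp(f)\le2k$ (Corollary~\ref{c:xor}). So on these functions a protocol with one covariant message has at most a polynomial advantage even over classical SMP. The theorem also covers referees who reuse the messages for exponentially many invariant tests (Corollary~\ref{c:many}). Such reuse is the source of the advantage in~\cite{G17}, and our result shows that this method cannot defeat $\RI$.

\paragraph{Unrestricted messages.}
The function $\Shape$ of~\cite{G16} is easy for quantum SMP with shared entanglement and hard for $\R$. An efficient protocol without entanglement would therefore answer the question above. Gavinsky conjectured in~\cite{G17} that there is none.

\begin{theorem}\label{t:shape}
$\QIIp(\Shape)\in\Omega(\sqrt n)$. This is tight up to a factor of $O(\sqrt{\log n})$.
\end{theorem}

Our last result concerns a common way of proving classical hardness, which is to compare a planted distribution with the product of its marginals. Theorem~\ref{t:planted} says that if no large rectangle favours the planted distribution, then $\QIIp$ cannot detect it either.

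We do not settle Gavinsky's question in general. Theorem~\ref{t:main} needs both of its symmetry assumptions, and the other two theorems exclude particular routes to a separation.

\paragraph{What is new technically.}
A fingerprint cannot be learned from few copies. This is what allows $\QII$ to solve equality, and it is why the method of replacing a quantum message by a short classical description~\cite{A05,GRW08} does not apply here. We instead \emph{shrink} the fingerprint at random until it has a short description. The shrinking changes each individual message completely, but on average it preserves the joint state of several messages when no reference frame is available (Theorem~\ref{t:frame}).

Several ingredients are borrowed. The step that removes Bob's message combines Nayak's entropy argument~\cite{N99} with Aaronson's view of a quantum state as something that can be learned from examples~\cite{A07}. Loss of a reference frame is a standard notion~\cite{BRS07}. Conditioning on a long sum appears in finite de Finetti theorems~\cite{DF87}, and the entropy of such sums was studied in~\cite{KV83}. Classical protocols for XOR functions with many players were turned into linear sketches in~\cite{HLY19}, by different means. The proof of Theorem~\ref{t:shape} follows the use of matrix hypercontractivity for $\QIIp$ by Arunachalam and Girish~\cite{AG23}, combined with random restrictions as in~\cite{GRT21}.

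\section{Preliminaries}

Logarithms and entropies are base $2$. For $d,x\in\F^n$, let $\chi_d(x)=(-1)^{d\cdot x}$. We identify subsets of coordinates with their indicator vectors. We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert--Schmidt norms, and $\dist(\rho,\sigma)=\frac12\|\rho-\sigma\|_1$. This distance is jointly convex and does not increase under channels. For unit vectors it equals $\sqrt{1-|\langle\phi|\psi\rangle|^2}$.

For distributions $P$ and $Q$, Jensen's inequality gives $-2\log\sum_a\sqrt{P(a)Q(a)}\le d_{KL}(P\|Q)$. Hence
\begin{equation}\label{e:bhat}
1-\Bigl(\sum_a\sqrt{P(a)Q(a)}\Bigr)^2\le d_{KL}(P\|Q).
\end{equation}

We use the chain rule and subadditivity of conditional von Neumann entropy, together with the following standard facts.

\begin{fact}[see~\cite{T16}]\label{f:ent}
Let $Z$ be classical and let $B,C$ be quantum registers.
\begin{enumerate}
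\item $H(Z|C)\le H(Z|BC)+2\log\dim B$.
\item If $Z$ is a bit that can be guessed from $C$ with error at most $\eps\le1/2$, then $H(Z|C)\le H_2(\eps)$, where $H_2$ is the binary entropy.
\item Some measurement of $C$ guesses $Z$ with probability at least $2^{-H(Z|C)}$.
\end{enumerate}
\end{fact}

\begin{fact}[\cite{BRW08}]\label{f:brw}
Let $\rho_x$, for $x\in\F^N$, be states on $q$ qubits, and let $\hat\rho(S)=\E_x\chi_S(x)\rho_x$. For every $\delta\in[0,1]$,
\[
\sum_S\delta^{|S|}\|\hat\rho(S)\|_1^2\le2^{2\delta q}.
\]
Taking $\delta=1/q$ gives $\sum_{|S|=2}\|\hat\rho(S)\|_1^2\le4q^2$.
\end{fact}

\subsection{Communication complexity}

Input sets and the set of values of the shared randomness are finite. In a $\QIIp$-protocol all three participants see a random value $\omega$. Alice sends a state $\rho^\omega_x$, Bob sends a state $\sigma^\omega_y$, and the referee measures $\rho^\omega_x\otimes\sigma^\omega_y$. The answer must be correct with probability at least $2/3$ wherever $f$ is defined. The model $\QII$ is the special case of constant $\omega$. The classical models also have shared randomness and error $1/3$.

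\subsubsection{Invariant functions and covariant encodings}

\begin{definition}
A partial function $f:\F^n\times\mathcal Y\to\{0,1,*\}$ is \emph{invariant} if for all $y\in\mathcal Y$ and $r\in\F^n$ there is $y^r\in\mathcal Y$ such that
\[
f(x\oplus r,y^r)=f(x,y)\qquad\text{for all }x.
\]
\end{definition}

\begin{definition}
An encoding $(\rho_x)_{x\in\F^n}$ is \emph{covariant} if for every $r\in\F^n$ there is a unitary $U_r$ such that $\rho_{x\oplus r}=U_r\rho_xU_r^\dagger$ for all $x$. An encoding that depends on $\omega$ is covariant if it is so for every $\omega$.
\end{definition}

The states may be mixed, and the $U_r$ need not form a representation. The basic example is the \emph{phase state} of a distribution $p$ on $\F^n$:
\[
\ket{\psi^p_x}=\sum_d\sqrt{p(d)}\,\chi_d(x)\ket d .
\]
Every covariant encoding reduces to this example.

\begin{lemma}\label{l:normal}
For every covariant encoding into $q_A$ qubits there are a distribution $p$ with $|\supp p|\le4^{q_A}$ and a channel on $\mathbb C^{\supp p}$ that maps $\psi^p_x$ to $\rho_x$ for all $x$.
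\end{lemma}

\begin{proof}
Regard $\sqrt{\rho_x}$ as a unit vector of dimension $4^{q_A}$. It is a purification of $\rho_x$. By covariance, the Gram matrix $\tr(\sqrt{\rho_x}\sqrt{\rho_{x'}})$ depends only on $x\oplus x'$. It is positive semidefinite with unit diagonal, so it equals $\sum_dp(d)\chi_d(x\oplus x')$ for a distribution $p$. Its rank is $|\supp p|$, which is therefore at most $4^{q_A}$.

The vectors $\psi^p_x$ have the same Gram matrix and span $\mathbb C^{\supp p}$. So an isometry maps each $\psi^p_x$ to $\sqrt{\rho_x}$. Apply it and discard the purifying register.
\end{proof}

\section{Intuition behind the simulation}

The first step removes Bob's message. Fix $y$ and imagine $m$ independent Alices with inputs $x_1,\dots,x_m$. Together with Bob's message, the $i$-th Alice's message reveals the label $f(x_i,y)$. Bob's message can contribute only $O(q_B)$ bits of information about all the labels. So when $m$ is a large multiple of $q_B$, a typical label can be predicted from the Alices' messages and the earlier labels.

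Invariance lets us translate all the inputs by one unknown $r$ before making this argument. The prediction can then be made from the state
\[
\E_r\ \rho_{x_1\oplus r}\otimes\dots\otimes\rho_{x_m\oplus r}.
\]
We call such a state \emph{frame-free}.

The second step shows that frame-free states have classical sketches. For phase states, averaging over $r$ is the same as measuring $d_1\oplus\dots\oplus d_m$. Any random variable that depends on the $d_i$ only through their sum can therefore be revealed without changing the state.

We reveal that sum masked by many further samples from $p$. For example, let $p$ be uniform on the unit vectors. Then the masked sum is essentially a short list of coordinates that contains $d_1,\dots,d_m$. Given the list, the $d_i$ are nearly independent and uniform on it. So each message has become a fingerprint of a few shared random coordinates.

In general, the $d_i$ stay nearly independent and each of them loses entropy. We repeat the step until it removes almost no entropy. At that point $p$ is concentrated on a coset of a low-dimensional subspace, and a phase state on such a coset is determined by a few parities of $x$.

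\section{A probabilistic interlude}

Let $p$ be a distribution on $\F^n$. Let $D_1,D_2,\dots$ be independent samples from $p$, and put $S_t=D_1\oplus\dots\oplus D_t$ and $S_0=0$. Define
\[
h_p(t)=I(D_1:S_t)=H(S_t)-H(S_{t-1}).
\]
Then $h_p(1)=H(p)$, and $h_p$ is non-increasing by data processing.

\subsection{Conditioning on a long sum}

\begin{claim}\label{c:sum}
Let $t>m\ge1$ and $W=S_t$. Given $W=w$, let $P_w$ be the law of $(D_1,\dots,D_m)$ and let $p_w$ be the law of $D_1$.
\begin{enumerate}
\item There are functions $c_w\ge0$ such that $P_w(d_1,\dots,d_m)=c_w(d_1\oplus\dots\oplus d_m)\prod_ip(d_i)$, and $\E_Wc_W(s)=1$ for every $s$ in the support of $S_m$.
\item $\E_WH(p_W)=H(p)-h_p(t)$.
\item $\E_Wd_{KL}\bigl(P_W\,\|\,p_W^{\otimes m}\bigr)\le m\bigl(h_p(t-m)-h_p(t)\bigr)$.
\end{enumerate}
\end{claim}

\begin{proof}
The first part is Bayes' rule, with $c_w(s)=\Pr[S_{t-m}=w\oplus s]/\Pr[W=w]$. The second part is the definition of $h_p(t)$.

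By symmetry, every marginal of $P_w$ is $p_w$. So the expectation in the third part equals
\[
\sum_{i=1}^m\Bigl(H(D_i|W)-H(D_i|W,D_1,\dots,D_{i-1})\Bigr).
\]
The first entropy is $H(p)-h_p(t)$. The second is $H(D_i\,|\,D_i\oplus\dots\oplus D_t)=H(p)-h_p(t-i+1)$. Each summand is thus $h_p(t-i+1)-h_p(t)\le h_p(t-m)-h_p(t)$.
\end{proof}

\subsection{When long sums stop growing}

\begin{claim}\label{c:dim}
Let $q\ge1$ and $0<\delta\le1$. Suppose that $H(p)\le q$ and $h_p(T)\le\delta$. Then there are a random subspace $V\le\F^n$ and a random point $d_0\in\supp p$ such that
\[
\E\dim V\le2Tq+2\qquad\text{and}\qquad\E\ p\bigl(\F^n\setminus(d_0\oplus V)\bigr)\le2\delta .
\]
\end{claim}

\begin{proof}
Put $N=\lceil Tq/\delta\rceil\ge T$. Since $h_p$ is non-increasing,
\[
H(S_N)\le H(S_T)+(N-T)\delta\le Tq+N\delta\le2N\delta .
\]
Take independent samples $D_i,D_i'$ from $p$, and let $V_j$ be the span of $D_1\oplus D_1',\dots,D_j\oplus D_j'$. From each of the first $N$ pairs choose one member uniformly at random, and add up the choices. The result is distributed as $S_N$. Given the pairs, it is uniform on a coset of $V_N$. Therefore
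\[
\E\dim V_N\le H(S_N)\le2N\delta\le2Tq+2 .
\]
Let $\eta_j=\Pr[D_j\oplus D_j'\notin V_{j-1}]$. These numbers are non-increasing, and $\eta_1+\dots+\eta_N=\E\dim V_N$. Hence $\eta_{N+1}\le2\delta$. Take $V=V_N$ and $d_0=D'_{N+1}$.
\end{proof}

\section{Sketching frame-free states}

For $\bar x=(x_1,\dots,x_m)$ and a distribution $P$ on $(\F^n)^m$, let
\[
\ket{P,\bar x}=\sum_{d_1,\dots,d_m}\sqrt{P(d_1,\dots,d_m)}\ \prod_{i=1}^m\chi_{d_i}(x_i)\ \ket{d_1,\dots,d_m}.
\]
Let $\Pi_s$ be the projector onto the basis vectors with $d_1\oplus\dots\oplus d_m=s$. Let $\mathcal T$ be the channel $X\mapsto\sum_s\Pi_sX\Pi_s$. We identify unit vectors with their density matrices.

Translating all the $x_i$ by $r$ multiplies the range of $\Pi_s$ by $\chi_s(r)$. So the frame-free state of the phase encoding is
\[
\Psi_p(\bar x):=\E_r\bigotimes_{i=1}^m\psi^p_{x_i\oplus r}=\mathcal T\bigl(\ket{p^{\otimes m},\bar x}\bigr).
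\]
Also, $\langle P,\bar x|Q,\bar x\rangle=\sum\sqrt{PQ}$, whatever $\bar x$ is. This is why the following estimates hold for worst-case inputs.

\subsection{One step}

\begin{lemma}\label{l:step}
In the notation of Claim~\ref{c:sum}, for every $\bar x$,
\[
\dist\Bigl(\Psi_p(\bar x),\ \E_W\Psi_{p_W}(\bar x)\Bigr)\le\sqrt{m\bigl(h_p(t-m)-h_p(t)\bigr)} .
\]
\end{lemma}

\begin{proof}
By the first part of the claim, $\Pi_s\ket{P_w,\bar x}=\sqrt{c_w(s)}\,\Pi_s\ket{p^{\otimes m},\bar x}$. Since $\E_Wc_W(s)=1$ whenever this vector can be non-zero, we have the exact identity
\[
\E_W\mathcal T\bigl(\ket{P_W,\bar x}\bigr)=\Psi_p(\bar x).
\]
By \eqref{e:bhat}, the distance between $\ket{P_w,\bar x}$ and $\ket{p_w^{\otimes m},\bar x}$ is at most $\sqrt{d_{KL}(P_w\|p_w^{\otimes m})}$. Apply $\mathcal T$ and average over $W$. Concavity of the square root and the third part of the claim give the bound.
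\end{proof}

\subsection{Iterating}

\begin{theorem}\label{t:frame}
Let $(\rho_x)$ be a covariant encoding into $q_A\ge1$ qubits, let $m\ge1$ and let $0<\eps<1$. There is a random variable $\Lambda$ that specifies a linear map $L:\F^n\to\F^k$, with
\[
k\in O\bigl(m^3q_A^3\,\eps^{-5}\log(2mq_A/\eps)\bigr),
\]
and a state-valued function $\Phi_\Lambda$, such that for all $x_1,\dots,x_m$,
\[
\dist\Bigl(\E_r\bigotimes_{i=1}^m\rho_{x_i\oplus r},\ \ \E_\Lambda\Phi_\Lambda(Lx_1,\dots,Lx_m)\Bigr)\le\eps .
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{l:normal}, it suffices to approximate $\Psi_p(\bar x)$ by states on $(\mathbb C^{\supp p})^{\otimes m}$, where $\log|\supp p|\le q:=2q_A$. Every distribution below is supported within $\supp p$, so its entropy is at most $q$. Set
\[
\delta=\frac{\eps^2}{32m},\qquad
\gamma=\frac{\eps^2\delta}{16mq^2},\qquad
\ell=\left\lceil\frac{\log(q/\delta)}{\log(1+\gamma)}\right\rceil,\qquad
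T=1+\ell m .
\]
Call a distribution $u$ \emph{saturated} if $h_u(T)\le\delta$.

\medskip\noindent\emph{Shrinking an unsaturated distribution.}
Suppose that $u$ is not saturated. Then some $t\in\{1+m,1+2m,\dots,1+\ell m\}$ satisfies
\[
h_u(t-m)\le(1+\gamma)h_u(t),
\]
for otherwise $H(u)=h_u(1)>(1+\gamma)^\ell\delta\ge q$. Let $u'=u_W$ be the random distribution of Claim~\ref{c:sum} for this $t$. We have $H(u)-\E H(u')=h_u(t)>\delta$. Lemma~\ref{l:step} gives
\begin{equation}\label{e:pay}
\dist\bigl(\Psi_u(\bar x),\E\Psi_{u'}(\bar x)\bigr)
\le\sqrt{m\gamma\,h_u(t)}
\le\sqrt{\frac{m\gamma}{\delta}}\ h_u(t)
=\frac{\eps}{4q}\bigl(H(u)-\E H(u')\bigr).
\end{equation}
If $u$ is saturated, put $u'=u$. The inequality between the first and last expressions in \eqref{e:pay} then holds trivially.

\medskip\noindent\emph{Reaching saturation.}
Let $u_0=p$ and $u_{j+1}=u_j'$, and run the process for $J=\lceil4q/(\delta\eps)\rceil$ steps. Averaging \eqref{e:pay} over $u_j$ and summing over $j$, the entropies telescope:
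\[
\dist\bigl(\Psi_p(\bar x),\E\Psi_{u_J}(\bar x)\bigr)\le\frac{\eps}{4q}H(p)\le\frac\eps4 .
\]
If $u_J$ is unsaturated, then so are all its predecessors. Each step from an unsaturated distribution removes more than $\delta$ entropy in expectation. So $J\delta\Pr[u_J\text{ is unsaturated}]\le q$, and this probability is at most $\eps/4$.

\medskip\noindent\emph{Passing to a coset.}
When $u_J$ is saturated, draw $V$ and $d_0$ from Claim~\ref{c:dim}. Let $u^*$ be $u_J$ conditioned on $d_0\oplus V$, and let $\eta$ be the discarded mass. The overlap of $\ket{u_J^{\otimes m},\bar x}$ and $\ket{(u^*)^{\otimes m},\bar x}$ is $(1-\eta)^{m/2}$. Thus
\[
\dist\bigl(\Psi_{u_J}(\bar x),\Psi_{u^*}(\bar x)\bigr)\le\sqrt{m\eta},
\]
and the expectation of the right-hand side is at most $\sqrt{2m\delta}=\eps/4$. Put $k=\lceil4(2Tq+2)/\eps\rceil$. By Markov's inequality, $\dim V>k$ with probability at most $\eps/4$.

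\medskip\noindent\emph{The sketch.}
Let $\Lambda$ record all these random choices. None of them depends on $\bar x$. If $u_J$ is saturated and $\dim V\le k$, let the rows of $L$ span $V$. Then
\[
\ket{\psi^{u^*}_x}=\chi_{d_0}(x)\sum_{v\in V}\sqrt{u^*(d_0\oplus v)}\,\chi_v(x)\ket{d_0\oplus v}
\]
is determined by $Lx$ up to a global sign. So $\Psi_{u^*}(\bar x)$ is a function of $\Lambda$ and $Lx_1,\dots,Lx_m$, and we take it as $\Phi_\Lambda$. In the remaining cases let $L=0$ and output a fixed state.

The four errors add up to at most $\eps$. Finally, $T\in O(m^3q^2\eps^{-4}\log(mq/\eps))$, which gives the bound on $k$.
\end{proof}

\section{Simulating covariant protocols}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Repeat the protocol a constant number of times, with independent shared randomness, to reduce its error to $1/200$. Alice's new encoding is a tensor product of covariant encodings, so it is covariant. It depends only on her original encoding. We keep the names $\omega$, $q_A$ and $q_B$ for the repeated protocol.

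Put $m=40q_B$. The classical protocol draws $\omega$, and then draws $\Lambda$ from Theorem~\ref{t:frame} for the encoding $(\rho^\omega_x)$, this $m$ and $\eps=1/10$. Alice sends $Lx$. Its length is as claimed, and it remains to construct Bob's decoder.

Fix $y$ and a distribution $\pi$ on the inputs $x$ for which $f(x,y)$ is defined. Consider the following experiment.
\begin{itemize}
\item Draw $X_1,\dots,X_m$ independently from $\pi$, and put $Z_i=f(X_i,y)$.
\item Independently draw $\omega$ and a uniform $R\in\F^n$.
\item Prepare the register $A_i$ in the state $\rho^\omega_{X_i\oplus R}$, and the register $B$ in the state $\sigma^\omega_{y^R}$.
\end{itemize}
Write $A=A_1\dots A_m$.

By invariance, $f(X_i\oplus R,y^R)=Z_i$. So the referee's measurement guesses $Z_i$ from $\omega A_iB$ with error at most $1/200$. By Fact~\ref{f:ent} and subadditivity,
\[
H(Z_1\dots Z_m|\omega A)
\le\sum_{i=1}^mH(Z_i|\omega A_iB)+2q_B
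\le m\,H_2\!\left(\tfrac1{200}\right)+\frac m{20}
\le\frac m{10}.
\]
By the chain rule, some $i$ satisfies $H(Z_i|\omega AZ_1\dots Z_{i-1})\le1/10$. By Fact~\ref{f:ent} again, a measurement $\mathcal M$ of $\omega AZ_1\dots Z_{i-1}$ guesses $Z_i$ with error at most $1-2^{-1/10}<1/10$.

Given $\omega$ and $X_1,\dots,X_m$, the register $A$ is in the frame-free state $\E_r\bigotimes_j\rho^\omega_{X_j\oplus r}$. Replace it by $\Phi_\Lambda(LX_1,\dots,LX_m)$. By Theorem~\ref{t:frame}, the error of $\mathcal M$ remains below $1/5$.

Bob can simulate this modified experiment. He treats Alice's input as $X_i$, of which he needs only $LX_i$. He draws the other $X_j$ himself and computes their labels from $y$. He then samples the outcome of $\mathcal M$ on the state $\Phi_\Lambda(LX_1,\dots,LX_m)$, whose classical description he knows.

So for every $\pi$ there is a decoder, acting on $(\omega,\Lambda,Lx)$, with error below $1/5$ when $x\sim\pi$. The law of $(\omega,\Lambda)$ does not depend on $\pi$ or $y$. By the minimax theorem, for each $y$ there is a randomised decoder with error at most $1/5$ on every valid $x$.
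\end{proof}

\begin{corollary}\label{c:xor}
Let $f(x,y)=g(x\oplus y)$ for a partial Boolean function $g$. Suppose that $f$ has a $\QIIp$-protocol of cost $q$ in which at least one player's encoding is covariant. Then $g$ has a randomised linear sketch of length $\tilde O(q^6)$, and $\RIIp(f)\in\tilde O(q^6)$.
\end{corollary}

\begin{proof}
By symmetry, assume that the covariant player is Alice. The function is invariant, with $y^r=y\oplus r$. Bob's decoder for the input $y=0$ computes $g(z)$ from $Lz$. In the SMP protocol the players send $Lx$ and $Ly$, and the referee applies this decoder to their sum.
\end{proof}

\begin{corollary}\label{c:many}
Let $f_1,\dots,f_N$ be invariant partial functions. Suppose that each has a $\QIIp$-protocol in which Alice uses one and the same covariant encoding into $q_A$ qubits, and Bob sends at most $q_B$ qubits. Suppose that wherever $f$ is defined, all the $f_j$ are defined and their values determine the value of $f$. Then
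\[
\RI(f)\in\tilde O(q_A^3q_B^3)\cdot\log(2N).
\]
\end{corollary}

\begin{proof}
The sketch of Theorem~\ref{t:main} serves every $f_j$. Alice sends $O(\log(2N))$ independent sketches. By majority vote, Bob evaluates each $f_j$ with error at most $1/(3N)$.
\end{proof}

For $\cEq$, the $f_j$ are the gapped equality tests between $y$ and a cyclic shift of $x$ with some bits negated. Each of them is invariant, although $\cEq$ itself need not be. Corollary~\ref{c:many} shows that the one-way easiness of $\cEq$ does not depend on these particular tests. It holds for every family of invariant tests with $\log N$ poly-logarithmic that can be performed efficiently on a common covariant message.

\section{Unrestricted messages}

In this section we make no assumption about either encoding. Both bounds are distributional, so we may fix the shared randomness. The referee then accepts with probability $\tr(M(\rho_x\otimes\sigma_y))$ for some $0\le M\le I$.

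\subsection{The $\QIIp$-complexity of $\Shape$}

Let $x,y\in\F^{2n}$, and write $z=x\oplus y=(z_1,z_2)$, with both halves indexed by $\mathbb Z_n$. For $i\in\mathbb Z_n$, define $w_i\in\F^n$ by $w_i(j)=z_1(j)\oplus z_2(j+i)$. Then
\[
\Shape(x,y)=
\begin{cases}
1&\text{if }|w_i|\le\frac{2n}5\text{ for some }i;\\
0&\text{if }\frac{7n}{15}\le|w_i|\le\frac{8n}{15}\text{ for every }i;\\
*&\text{otherwise.}
\end{cases}
\]

\begin{proof}[Proof of Theorem~\ref{t:shape}]
Let $\mathcal E_i$ be the perfect matching on the $2n$ coordinates that pairs $z_1(j)$ with $z_2(j+i)$. Different matchings have no edge in common. Let $\mu_{i,\theta}$ have density $\prod_{e\in\mathcal E_i}(1+\theta\chi_e(z))$ with respect to the uniform distribution.

By the Chernoff bound, the answer is $0$ with probability $1-o(1)$ under the uniform distribution $\mu_{i,0}$. Under $\mu_{i,1/4}$ the bits of $w_i$ are independent with mean $3/8$, so the answer is $1$ with probability $1-o(1)$.

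Suppose that each message has at most $q\ge1$ qubits. Define
\[
F(z)=\E_x\tr\bigl(M(\rho_x\otimes\sigma_{x\oplus z})\bigr),\qquad
G_i(\theta)=\E_{z\sim\mu_{i,\theta}}F(z).
\]
For some value of the shared randomness,
\begin{equation}\label{e:gap}
\E_i\bigl[G_i(1/4)-G_i(0)\bigr]\ge\tfrac13-o(1).
\end{equation}

Let $0\le\theta\le1/4$, and let $K$ be a uniformly random subset of the $2n$ coordinates. Put
\[
P_{i,K}(z)=\prod_{e\in\mathcal E_i:\ e\subseteq K}\bigl(1+4\theta\chi_e(z)\bigr).
\]
This is a probability density that depends only on $z_K$. Each edge lies inside $K$ with probability $1/4$ and avoids $K$ with probability $1/4$, independently over the edges of $\mathcal E_i$. With $z$ uniform, it follows that
\begin{align}
G_i'(\theta)
&=\sum_{e\in\mathcal E_i}\E_z\Bigl[F(z)\chi_e(z)\prod_{e'\in\mathcal E_i\setminus\{e\}}(1+\theta\chi_{e'}(z))\Bigr]\notag\\
&=4\,\E_K\sum_{e\in\mathcal E_i:\ e\cap K=\emptyset}\E_z\bigl[P_{i,K}(z)F(z)\chi_e(z)\bigr].\label{e:der}
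\end{align}

For $u\in\F^K$ and $e\cap K=\emptyset$, let $\hat\rho_u(e)=\E[\chi_e(x)\rho_x\,|\,x_K=u]$, and define $\hat\sigma_u(e)$ in the same way. Outside $K$, the strings $x$ and $x\oplus z$ are independent and uniform, even given $z_K=a$. Hence
\begin{align*}
\bigl|\E[F(z)\chi_e(z)\,|\,z_K=a]\bigr|
&=\Bigl|\E_u\tr\bigl(M(\hat\rho_u(e)\otimes\hat\sigma_{u\oplus a}(e))\bigr)\Bigr|\\
&\le\tfrac12\E_u\bigl[\|\hat\rho_u(e)\|_1^2+\|\hat\sigma_u(e)\|_1^2\bigr]=:b_K(e).
\end{align*}
The bound $b_K(e)$ depends on neither $a$ nor $i$. Fact~\ref{f:brw}, applied for each $u$, shows that the sum of $b_K(e)$ over all pairs $e$ outside $K$ is at most $4q^2$.

Each pair belongs to at most one matching, so \eqref{e:der} gives $\E_i|G_i'(\theta)|\le16q^2/n$. Integrating over $\theta\in[0,1/4]$ and comparing with \eqref{e:gap}, we get $4q^2/n\ge1/3-o(1)$.

For the upper bound, the players use shared randomness to select each coordinate independently with probability $C\sqrt{(\log n)/n}$, and send the selected bits. For every $i$, the referee sees each bit of $w_i$ independently with probability $C^2(\log n)/n$. For a large enough constant $C$, the Chernoff bound and a union bound let him estimate all the weights $|w_i|$ to within $n/40$. The players abort in the unlikely event that more than twice the expected number of coordinates is selected. The cost is $O(\sqrt{n\log n})$.
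\end{proof}

\subsection{Planted distributions}

\begin{theorem}\label{t:planted}
Let $\pi$ be a distribution on $\mathcal X\times\mathcal Y$, and let $\pi_0$ be the product of its marginals. Let $0<\delta\le1$, and suppose that every rectangle $R$ satisfies
\[
\pi(R)\le(1+\delta)\,\pi_0(R)+\delta^3\,2^{-q}.
\]
Then the acceptance probabilities under $\pi$ and $\pi_0$ of any $\QIIp$-protocol of total cost $q$ differ by at most $\sqrt{6\delta}$.
\end{theorem}

\begin{proof}
Let the messages have dimensions $d_A$ and $d_B$, with $d_Ad_B\le2^q$, and average states $\bar\rho$ and $\bar\sigma$. Put
\[
\alpha=\bar\rho+\frac{\delta I}{d_A},\qquad
\beta=\bar\sigma+\frac{\delta I}{d_B},\qquad
S=(\alpha\otimes\beta)^{-1/4},\qquad
\Delta=\E_\pi\rho_x\otimes\sigma_y-\bar\rho\otimes\bar\sigma .
\]
By H\"older's inequality, $\|\Delta\|_1\le(1+\delta)\|S\Delta S\|_2$. It therefore suffices to show that $\|S\Delta S\|_2^2\le6\delta$.

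Define
\[
K_A(x,x')=\tr(\alpha^{-1/2}\rho_x\alpha^{-1/2}\rho_{x'})\in[0,d_A/\delta],\qquad k_A(x)=\E_{x'}K_A(x,x').
\]
Since $\bar\rho\le\alpha$, we have $k_A\le1$. If $\lambda_j$ are the eigenvalues of $\bar\rho$, then
\[
\E_x[1-k_A(x)]=\sum_j\frac{\lambda_j\,\delta/d_A}{\lambda_j+\delta/d_A}\le\delta .
\]
Define $K_B$ and $k_B$ in the same way. Write $\langle\nu,\nu'\rangle$ for the expectation of $K_A(x,x')K_B(y,y')$ when $(x,y)\sim\nu$ and $(x',y')\sim\nu'$ independently. Then
\[
\|S\Delta S\|_2^2=\langle\pi,\pi\rangle-2\langle\pi,\pi_0\rangle+\langle\pi_0,\pi_0\rangle .
\]
Here $\langle\pi_0,\pi_0\rangle\le1$ and $\langle\pi,\pi_0\rangle=\E_\pi k_A(x)k_B(y)\ge1-2\delta$.

Fix $(x',y')$. By integrating over the level sets of its two factors, we can write $K_A(\cdot,x')K_B(\cdot,y')$ as a non-negative combination of rectangles, of total weight at most $2^q/\delta^2$. So its expectation under $\pi$ is at most $(1+\delta)k_A(x')k_B(y')+\delta\le1+2\delta$. Thus $\langle\pi,\pi\rangle\le1+2\delta$, and $\|S\Delta S\|_2^2\le6\delta$.
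\end{proof}

\section{Conclusion}

For invariant functions, a quantum SMP protocol with a covariant message from Alice is at most polynomially better than one classical message from her. For XOR functions it is at most polynomially better than classical SMP.

\paragraph{The remaining landscape and further questions.}
Suppose that some function is easy for $\QIIp$ and hard for $\RI$. Our results constrain it in three ways.
\begin{itemize}
\item Its protocol cannot consist of invariant tests on a covariant message from Alice, even if there are exponentially many tests.
\item It is not $\Shape$.
\item Its hardness cannot come from a planted distribution that no large rectangle favours over the product of its marginals.
\end{itemize}

\begin{question}
Is $\RI(f)$ bounded by a polynomial in $\QIIp(f)$ and $\log n$ for every partial Boolean function $f$?
\end{question}

The argument that removes Bob's message needs no symmetry. Symmetry enters only to make the resulting state frame-free, so that Theorem~\ref{t:frame} applies. A natural next step is to drop one of the two assumptions.

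\begin{question}
Does Corollary~\ref{c:xor} hold for arbitrary encodings? Does Theorem~\ref{t:frame} have an analogue for non-abelian groups?
\end{question}

Finally, the exponent in Theorem~\ref{t:main} is probably not optimal.

\begin{question}
Can the length of the sketch be reduced to $\tilde O(q_Aq_B)$? This would match the separation of~\cite{G26b}.
\end{question}

\end{document}
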